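\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\dv}{d\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[Small Weyl curvature concentration]{Gap Theorem on manifolds with small Weyl curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C18, 53E20}
\keywords{small curvature concentration, Weyl tensor}

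\begin{abstract}
Consider a complete $n$-manifold, $n\geq4$, with non-negative Ricci curvature and Euclidean volume growth, whose scalar curvature decays faster than quadratically on average along a sequence of balls. We prove that it is flat if $\int|W|^{n/2}$ is small, where $W$ is the Weyl tensor. The threshold depends only on $n$, except in dimensions $8,12,16,\dots$, where it is linear in the asymptotic volume ratio. In odd dimensions it suffices that the integral is finite. With no assumption on the scalar curvature, smallness in terms of the asymptotic volume ratio implies that the manifold is diffeomorphic to $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete non-compact manifold with $\Ric\geq0$ and asymptotic volume ratio $\AVR(g)=v>0$. The scaling invariant integral $\int_M|\Rm|^{n/2}$, called the curvature concentration, strongly restricts its geometry. When it is finite, $M$ is asymptotic to a flat cone, and $M$ is flat if $n$ is odd. This is due to Bando-Kasue-Nakajima \cite{BKN} in the Ricci-flat case and to Cheeger \cite{Cheeger} in general. When it is smaller than some $\delta(n,v)$, Chan-Huang-Lee \cite{CHL} proved by Ricci flow that $M$ is diffeomorphic to $\R^n$, and Chan-Lee \cite{CL} proved that $M$ is flat. Martens \cite{Martens} then showed that the threshold can be taken linear in $v$, and asked whether this dependence is optimal.

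In these gap theorems the whole curvature tensor has to be small. A different picture comes from locally conformally flat manifolds with $\Ric\geq0$. They were classified by Zhu \cite{Zhu} and Carron-Herzlich \cite{CH}, and for them flatness follows from curvature decay at infinity, see Chen-Zhu \cite{CZ} and Hsiao-Lee \cite{HL}. This suggests that only the Weyl tensor $W$ needs to be small. We show that this is so, and that in most dimensions the gap does not depend on $v$. We write $\cR$ for the scalar curvature.

\begin{thm}\label{thm:gap}
For every $n\geq4$ there is $\delta=\delta(n)>0$ with the following property. Let $(M^n,g)$ be complete and non-compact, and suppose that
\begin{enumerate}
\item[(i)] $\Ric(g)\geq0$;
\item[(ii)] $\AVR(g)=v>0$;
\item[(iii)] $\displaystyle\liminf_{r\to\infty}r^{2-n}\int_{B(x_0,r)}\cR\,\dv_g=0$ for some $x_0\in M$;
\item[(iv)] the Weyl curvature concentration satisfies
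$$\int_M|W|^{\frac n2}\,\dv_g<
\begin{cases}
+\infty&\text{if $n$ is odd},\\
\delta&\text{if $n=4$ or $n\equiv2\pmod4$},\\
\delta v&\text{if $n=8,12,16,\dots$}.
\end{cases}$$
\end{enumerate}
Then $(M,g)$ is isometric to $\R^n$.
\end{thm}

By H\"older's inequality, (iii) holds whenever $\cR\in L^{n/2}$, however large the norm is. So, up to the value of the dimensional constant, Theorem~\ref{thm:gap} contains the gap theorems of Chan-Lee and Martens, as well as Cheeger's for odd $n\geq5$. None of (ii)--(iv) can be dropped. A rotationally symmetric rounded cone has $W=0$ and fails only (iii). The product of a cigar with a small flat torus fails (ii) and has arbitrarily small curvature concentration. The Eguchi-Hanson and Calabi metrics show that smallness is needed in every even dimension. We have not been able to remove the factor $v$ when $n=8,12,\dots$. In those dimensions we show that a non-flat manifold with (i)--(iii) and $\int|W|^{n/2}<\delta(n)$ must have Euler characteristic zero.

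Without (iii), the topological conclusion of \cite{CHL} survives.

\begin{thm}\label{thm:diffeo}
For $n\geq4$ and $v>0$ there is $\delta(n,v)>0$ such that every complete $(M^n,g)$ with $\Ric\geq0$, $\AVR(g)\geq v$ and $\int_M|W|^{n/2}\,\dv_g<\delta(n,v)$ is diffeomorphic to $\R^n$.
\end{thm}

The volume-independent gap rests on the following stable form of the classification in \cite{Zhu,CH}.

\begin{thm}\label{thm:limit}
Let $(M_i^n,g_i,x_i)$, $n\geq4$, be complete and non-compact with $\Ric\geq0$ and $\Vol\,B(x_i,1)\geq v>0$. Suppose that $\int_{B(x_i,L)}|W|^{n/2}\to0$ for every $L$. Then each pointed Gromov-Hausdorff limit is homeomorphic to $\R^n$, or is isometric to a flat manifold, or is isometric to a manifold covered by a round cylinder $\R\times\Sph^{n-1}$.
\end{thm}

The Ricci flow method of \cite{CL,Martens} does not apply to $g$, since the Ricci curvature may concentrate. We pass instead to a conformal scalar-flat metric $h$. By the Bianchi identity, the Weyl tensor controls the Ricci tensor of $h$ on balls where the latter is already small, and on such balls the local Ricci flow of Lee-Lee \cite{LL} produces smooth limits. A blow-up argument, which uses $\Ric(g)\geq0$ and the developing map, shows that the curvature of $h$ cannot concentrate. This gives Theorems~\ref{thm:diffeo} and~\ref{thm:limit}. We then show that a non-flat manifold with (i)--(iii) and small Weyl concentration is collapsed at every point, so that $\chi(M)=0$ by Cheeger-Gromov theory. Poincar\'e duality and the Bochner formula exclude this.

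\section{Some preliminaries on scalar-flat conformal metrics}

Throughout, $n\geq4$, manifolds are connected, and $\omega_n$ is the volume of the unit ball in $\R^n$. Balls $B(x,r)$ without a subscript refer to $g$. We call $B(x,r)$ \emph{$v$-non-collapsed} if its volume is at least $v\omega_nr^n$. Under $\Ric\geq0$ we freely use volume comparison, the Poincar\'e and Sobolev inequalities \cite{SC}, and the basic theory of non-collapsed limits \cite{CC0,CC1,CC2}.

\subsection{Estimates of the conformal factor}

If $g=e^{-2f}h$, then in terms of the operators of $h$,
\begin{equation}\label{eq:conf}
\Ric(g)=\Ric(h)+(n-2)(\nabla^2f+df\otimes df)+\big(\Delta f-(n-2)|df|^2\big)h.
\end{equation}
Let $(M,g)$ be complete and non-compact with $\Ric\geq0$. Solving Dirichlet problems on an exhaustion and normalizing at a point, we find $u>0$ with $\Delta_gu=\frac{n-2}{4(n-1)}\cR u$. We fix any such $u$, and put
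$$h=u^{\frac4{n-2}}g=e^{2f}g,\qquad D(x,r)=r\sup_{B(x,r)}e^f.$$
Then $u$ is subharmonic and $h$ is scalar-flat, though possibly incomplete. The measure $|W|^{n/2}\dv$ is the same for $g$ and $h$.

\begin{lma}\label{lma:factor}
Let $B=B(x,r)$ be $v$-non-collapsed. There are $c,C>0$ depending only on $n,v$ such that
\begin{enumerate}
\item[(a)] $D(x,2r)\leq CD(x,r)$ and $\fint_B|f-\sup_Bf|^n\,\dv_g\leq C$;
\item[(b)] $\|\phi\|^2_{L^{2n/(n-2)}(h)}\leq C\|d\phi\|_{L^2(h)}^2$ for all $\phi\in C_c^\infty(B)$;
\item[(c)] if $\|\Rm(h)\|_{L^{n/2}(B,h)}\leq1$, then $B_h(x,cD(x,r))\subset B$.
\end{enumerate}
\end{lma}

\begin{proof}
All operators in this proof are those of $g$.

(a) We claim that for every $\eta>0$ there is $N(n,v,\eta)$ such that
\begin{equation}\label{eq:median}
\Vol\big(B\cap\{|f-m|>N\}\big)\leq\eta\,\Vol\,B\quad\text{for some }m\in\R.
\end{equation}
Call $B(y,s)$ almost Euclidean if $\Vol\,B(y,16s)>(1-\e)\omega_n(16s)^n$. Consider such a ball, scaled so that $s=1$. By \cite{CC0,CC1} and the Bochner formula, there are harmonic functions $b_1,\dots,b_n$ on $B(y,4)$ with $|\nabla b_a|\leq C(n)$ whose Gram matrix $G$ satisfies
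$$\int_{B(y,2)}|G-I|+\sum_a\Big(|\nabla^2b_a|^2+\Ric(\nabla b_a,\nabla b_a)\Big)\leq\e',$$
where $\e'\to0$ as $\e\to0$. Let $\zeta$ be a cutoff function of $|G-I|$, equal to $1$ where $|G-I|\leq\frac14$ and to $0$ where $|G-I|\geq\frac12$. Then $\int_{B(y,2)}(|\nabla\zeta|^2+\cR\zeta^2)\leq C\e'$. Multiply the equation
$$2\Delta f+(n-2)|df|^2=\frac{\cR}{n-1}$$
by $\zeta^2\phi^2$, where $\phi$ is a standard cutoff. This gives $\int_{B(y,1)}\zeta^2|df|^2\leq C(n)$. Let $m$ be a median of $f$ on $B(y,1)$. Each of the two functions $\zeta\min\{(f-m)_\pm/N,1\}$ vanishes on half of this ball and has Dirichlet energy at most $C(N^{-2}+\e')$. The Poincar\'e inequality proves \eqref{eq:median} for almost Euclidean balls, if $\e$ is small in terms of $n$ and $\eta$.

Suppose the claim fails for a sequence of unit balls with $N\to\infty$, and pass to a limit space. Its regular points have full measure, and any two of them are joined by a path of points with density greater than $1-\e$ \cite[Section 3]{CC2}. So all but a fraction $\eta/4$ of the limit ball is covered by finitely many disjoint almost Euclidean balls. They can be joined by finite chains of almost Euclidean balls in which neighbours share a fraction $c(n)$ of their volumes. Transfer these balls to the sequence, and apply the case already proved with $\min\{\eta,c(n)\}/4$ in place of $\eta$. The constants $m$ of neighbouring balls differ by a bounded amount. Hence \eqref{eq:median} holds along the sequence with bounded $N$, a contradiction.

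The claim applies to all balls in $B(x,20r)$. The John-Str\"omberg inequality \cite[Chapter III]{ST} therefore gives $\fint_{B(x,4r)}e^{c|f-m|}\leq C$ for some $m$. The mean value inequality holds for every positive power of the subharmonic function $u$ \cite{LS}, so $\sup_{B(x,2r)}f\leq m+C$. Since also $\sup_Bf\geq m-C$, (a) follows.

(b) The Sobolev inequality holds for $g$ on $B$. Since $\cR\geq0$, conformal invariance of the Yamabe quotient transfers it to $h$.

(c) Scale $g$ and $h$ so that $r=1$ and $\sup_Bf=0$. Put $V=|\Ric(h)|_g$, so that $\int_BV^{n/2}\leq C$. As in Ma-Qing \cite{MQ}, we evaluate the conformal change formula on $\nabla f$:
$$\operatorname{div}\big(|df|^{n-2}\nabla f\big)=|df|^{n-4}\big(\Ric(g)-\Ric(h)\big)(\nabla f,\nabla f)\geq-V|df|^{n-2}.$$
Let $F=\sqrt{1-f}$, and test with $\phi^nF^{2-n}$, where $\phi$ is a cutoff on $B$. We obtain
$$\int(\phi|dF|)^n\leq C\int(\phi|dF|)^{n-1}F|d\phi|+C\int V(\phi|dF|)^{n-2}.$$
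By (a) and Young's inequality, $\int_{B(x,1/2)}|dF|^n\leq C$.

Call $y\in B(x,\frac14)$ good if $\int_{B(y,s)}|dF|^n\leq Ks$ for all $s\leq\frac14$. Summing the Poincar\'e inequality over dyadic balls gives $F(y)\leq C(1+K^{1/n})$ at good points. If $K(n,v)$ is large, the Vitali lemma covers the other points by balls whose radii have sum less than $\frac1{16}$. So every curve from $x$ to $\p B(x,\frac14)$ has length at least $\frac18$ in the set $\{f\geq-C\}$.
\end{proof}

\subsection{Control of the Ricci tensor by the Weyl tensor}

We say that a ball $B_h(y,4)$ in a scalar-flat manifold is \emph{$(S,\Lambda,\e)$-admissible} if it is relatively compact and
\begin{equation}\label{eq:adm}
\|\phi\|_{L^{2n/(n-2)}}^2\leq S\|d\phi\|_{L^2}^2,\qquad\Vol_hB_h(z,s)\leq\Lambda s^n,\qquad\|\Rm\|_{L^{n/2}}\leq\e
\end{equation}
hold on it, for all compactly supported $\phi$ and all balls $B_h(z,s)$ that it contains. The Sobolev inequality implies $\Vol_hB_h(z,s)\geq cs^n$. For the rest of this section, constants depend only on $n,S,\Lambda$.

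\begin{lma}\label{lma:CZ}
Let $\e$ be small, and let $B$ be an $h$-ball of radius $s$ such that $2B$ lies in an admissible ball. Then $E=\Ric(h)$ can be written on $2B$ as a sum $A+A'$ of $T^*M$-valued forms with
\begin{equation}\label{eq:split}
\Big(\fint_B|A|^{2n}\Big)^{\frac1n}+s^2\fint_B|\nabla A|^2\leq C\fint_{2B}|\Rm|^2,\qquad\int_{2B}|A'|^2\leq C\int_{2B}|W|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:CZ}
\|E\|_{L^{n/2}(B)}\leq C\|W\|_{L^{n/2}(2B)}+Cs^{2-\frac n2}\|E\|_{L^2(2B)}.
\end{equation}
\end{lma}

\begin{proof}
Let $\mathcal D=d^\nabla+\delta^\nabla$ act on $T^*M$-valued forms of all degrees, so that $\mathcal D^2=\nabla^*\nabla+\Rm*{}$. For small $\e$, the Sobolev inequality gives $\|\nabla\xi\|_{L^2}\leq2\|\mathcal D\xi\|_{L^2}$ when $\xi$ has compact support in $2B$. Since $h$ is scalar-flat and $n\geq4$, the Bianchi identities say that $\delta^\nabla E=0$ and that $d^\nabla E$ is a constant multiple of $\operatorname{div}W$. Hence
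$$\Big|\int\langle E,\mathcal D\xi\rangle\Big|\leq C\|W\|_{L^2(2B)}\|\mathcal D\xi\|_{L^2}.$$
The Riesz representation theorem gives $A'$ as in \eqref{eq:split} such that $A=E-A'$ solves $\mathcal DA=0$. Then $A$ is smooth and $\nabla^*\nabla A=\Rm*A$. The Caccioppoli inequality and finitely many steps of Moser iteration prove \eqref{eq:split}. In each step the curvature term is absorbed because $\e$ is small.

For \eqref{eq:CZ} we may assume $s=1$ and $p=n/2>2$. We use the level set argument of Caffarelli-Peral \cite{CP} and Shen \cite{Shen}. Put $F=|E|^2+\eta^{-1}|W|^2$ with $\eta\leq1$. Let $1\leq a<b\leq2$ and $\lambda>\lambda_0=C(b-a)^{-n}\int_{2B}F$. For $z\in aB$ with $F(z)>\lambda$, take the largest $\rho\leq b-a$ such that $\fint_{B_h(z,\rho)}F=\lambda$. By the choice of $\lambda_0$, $\rho<(b-a)/10$. Select disjoint balls $B_j$ of this kind such that the $5B_j$ cover $aB\cap\{F>\lambda\}$. Since $\fint_{10B_j}F\leq\lambda$, \eqref{eq:split} on $5B_j$ gives, for $K\geq1$,
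$$\Vol\big(5B_j\cap\{|E|^2>K\lambda\}\big)\leq C(K^{-n}+\eta)\Vol\,B_j.$$
Also $\lambda\Vol\,B_j\leq2\int_{B_j\cap\{F>\lambda/2\}}F$. Therefore
$$\lambda\Vol\big(aB\cap\{|E|^2>K\lambda\}\big)\leq C(K^{-n}+\eta)\int_{bB\cap\{F>\lambda/2\}}F.$$
Multiplying by $\lambda^{p/2-2}$ and integrating over $\lambda>\lambda_0$, we get
$$\int_{aB}|E|^p\leq CK^{\frac p2}(K^{-n}+\eta)\int_{bB}F^{\frac p2}+C(K\lambda_0)^{\frac p2}.$$
Choose $K$ large and then $\eta$ small, so that $\int_{bB}|E|^p$ appears on the right with coefficient at most $\frac12$. The usual iteration in the radii gives \eqref{eq:CZ}.
\end{proof}

\subsection{Smooth limits through the Ricci flow}

We use the following consequence of \cite[Theorems 1.1 and 1.4]{LL}. Item (c) is the form of their entropy bound given in Remark 1.2 and the proof of Lemma 2.1 of that paper.

\begin{thm}[Lee-Lee]\label{thm:LL}
Given $n,S,\Lambda$, there is $S'$ such that for every $\alpha>0$ there are $\e,T,r_1,C>0$ with the following property. If $B_h(y,4)$ is $(S,\Lambda,\e)$-admissible, there is a Ricci flow $h(t)$ on $B_h(y,1)\times[0,T]$ with $h(0)=h$ such that, on $\Omega=B_h(y,r_1)$,
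\begin{enumerate}
\item[(a)] $|\Rm(h(t))|\leq\alpha t^{-1}$ and $\inj(h(t))\geq C^{-1}\sqrt t$;
\item[(b)] $\|\Rm(h(t))\|_{L^{n/2}(\Omega)}\leq\alpha$;
\item[(c)] $\|\phi\|^2_{L^{2n/(n-2)}(h(t))}\leq S'\|\phi\|^2_{W^{1,2}(h(t))}$ for $\phi\in C_c^\infty(\Omega)$;
\item[(d)] $C^{-1}d_{h(t)}^2\leq d_h\leq Cd_{h(t)}^{1/2}$.
\end{enumerate}
Moreover, a complete non-compact manifold on which \eqref{eq:adm} holds globally, with $\e$ small in terms of $n,S,\Lambda$, is diffeomorphic to $\R^n$.
\end{thm}

\begin{prop}\label{prop:chart}
There are $\e,r_0>0$, depending only on $n,S,\Lambda$, with the following property. Let $B_{h_i}(y_i,4)$ be $(S,\Lambda,\e)$-admissible balls on which $\|W\|_{L^{n/2}}\to0$. After passing to a subsequence, there are a smooth, scalar-flat, locally conformally flat metric $h$ on a closed ball $U$ about $0\in\R^n$, and $C^2$ embeddings $\Phi_i$ of $U$ with $\Phi_i(0)=y_i$, such that
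\begin{enumerate}
\item[(a)] the $\Phi_i$ are uniformly bi-H\"older and $\Phi_i(U)\supset B_{h_i}(y_i,2r_0)$;
\item[(b)] in these charts $h_i^{\pm1}\to h^{\pm1}$ in $L^{100n}$, the Christoffel symbols converge in $L^{9/4}$, and the curvature tensors converge weakly in $L^{3/2}$;
\item[(c)] if $h$ is flat, then $\|\Rm(h_i)\|_{L^{n/2}(B_{h_i}(y_i,r_0))}\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:LL} with $\alpha$ small in terms of $n$ and $S'$, and write $B_t(r)=B_{h_i(t)}(y_i,r)$.

\emph{Step 1: integral estimates.} After decreasing $T$, \cite[Lemma 8.3]{Perelman} shows that $B_t(r_1/2)\subset\Omega$. It also provides a cutoff $0\leq\phi\leq1$ supported in $B_t(r_1/2)$, with $\phi\geq\frac12$ on $B_t(r_1/4)$, $|\nabla\phi|\leq C$ and $(\p_t-\Delta)\phi\leq0$. Since $\frac d{dt}\Vol\,\Omega\leq C(\Vol\,\Omega)^{1-2/n}$, the volume of $\Omega$ is bounded, and so is $\int_\Omega|\Rm|^2$. Integrate the evolution inequality of $|\Rm|^2$ against $\phi^2$. The cubic term is absorbed by Theorem~\ref{thm:LL}(b),(c), and we get
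\begin{equation}\label{eq:grad}
\int_0^T\int_{B_t(r_1/4)}|\nabla\Rm|^2\leq C.
\end{equation}

For $\lambda>0$ let $\Theta$ be the $C^1$ function which equals $z^n$ on $[0,\lambda]$ and is affine on $[\lambda,\infty)$. It is convex and $z\Theta'\leq n\Theta$. So $\theta=\Theta(|\Rm|)$ satisfies $(\p_t-\Delta)\theta\leq C(n)|\Rm|\theta$ weakly. Since $\theta^{1/n}\leq|\Rm|$,
\begin{align*}
\frac d{dt}\int\phi^{4n}\theta^2+\int|\nabla(\phi^{2n}\theta)|^2
&\leq C(n)\int|\Rm|\phi^{4n}\theta^2+C\int\phi^{4n-2}\theta^2\\
&\leq C(n)\int|\Rm|\phi^{4n}\theta^2+C\int_\Omega|\Rm|.
\end{align*}
The first term on the right is absorbed as before. At $t=0$ we have $\theta\leq C|A_i|^n+C_\lambda(|A_i'|+|W|)$, where $\Ric(h_i)=A_i+A_i'$ is given by Lemma~\ref{lma:CZ}. The last term tends to $0$ in $L^2$. Thus $\int\phi^{4n}\theta^2\leq C$ for all $t$ and all $i\geq i(\lambda)$, with $C$ independent of $\lambda$. The parabolic mean value inequality at scale $\sqrt t$ gives $\theta\leq Ct^{-n/4}$ on $B_t(r_1/8)$. Letting $i\to\infty$ and then $\lambda\to\infty$,
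\begin{equation}\label{eq:improved}
\limsup_{i\to\infty}\sup_{B_t(r_1/8)}|\Rm(h_i(t))|\leq Ct^{-1/4}.
\end{equation}

\emph{Step 2: charts.} Let $\Phi_i$ be the exponential map of $h_i(T)$ at $y_i$ on a small fixed ball $U$. By Theorem~\ref{thm:LL}(d) we may assume that $\Phi_i(U)\subset B_t(r_1/16)$ for all $t$, and (a) holds. By Shi's estimates, a subsequence of the pulled back flows converges smoothly on $U\times(0,T]$ to a flow $h(t)$. After shrinking $U$, \eqref{eq:improved} and Shi's estimates give $|\nabla^k\Rm(h(t))|\leq C_kt^{-1/4-k/2}$. Hence $h(t)$ converges in $C^{1,1/4}$ to a metric $h$ as $t\to0$.

\emph{Step 3: convergence at time zero.} Put $F_\tau=\int_0^\tau|\Rm(h_i(t))|\,dt$ on $U$. For $t\leq\tau$ we have $\dv_t\geq e^{-c(F_\tau-F_t)}\dv_\tau$ with $c=c(n)$. Therefore
$$\int_U(1-e^{-cF_\tau})\,\dv_\tau\leq c\int_0^\tau\int_U|\Rm|\,\dv_t\,dt\leq C\tau.$$
Lebesgue measure is at most $C\tau^{-c\alpha}\dv_\tau$, so $|\{F_\tau>\eta\}|\leq C_\eta\sqrt\tau$ for every $\eta>0$. Together with $F_T\leq F_\tau+\alpha\log(T/\tau)$, this bounds $e^{F_T}$ in $L^{1/(4\alpha)}(U)$. All the matrices $h_i(t)^{\pm1}$ are bounded by $Ce^{C(n)F_T}$, which thus lies in as high a Lebesgue space as we need. Also $F_\tau\to0$ in measure as $\tau\to0$, uniformly in $i$. It follows that $h_i^{\pm1}\to h^{\pm1}$ in $L^{100n}$.

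Interpolating between \eqref{eq:grad} and $|\nabla\Rm|\leq Ct^{-3/2}$, we find
$$\int_0^\tau\|\nabla\Rm\|_{L^{5/2}(U,h_i(t))}\,dt\leq C\int_0^\tau\|\nabla\Rm\|_{L^2}^{4/5}\,t^{-3/10}\,dt\leq C\tau^{3/10}.$$
By H\"older's inequality, the Christoffel symbols of $h_i$ and $h_i(\tau)$ differ by at most $C\tau^{3/10}$ in $L^{9/4}(U)$. So those of $h_i$ converge to those of $h$ in $L^{9/4}$, and the curvature tensors converge as distributions. They are bounded in $L^2(h_i)$, hence in $L^{3/2}(U)$. This proves (b).

\emph{Step 4: regularity and strong convergence.} By (b), the scalar curvature and the Weyl tensor of $h$ vanish. Its Ricci tensor is the weak limit of $A_i$, so it lies in $L^{3n/2}$. Pass to harmonic coordinates for $h$ on a smaller ball of uniform size. This is a $C^2$ change of chart, which preserves (a) and (b). Now $h\in W^{2,3n/2}$, and the Bianchi identities give $\mathcal D\Ric(h)=0$ weakly. Elliptic bootstrapping shows that $h$ is smooth.

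Suppose $h$ is flat. By \eqref{eq:split} and (b), the components of $A_i$ are bounded in $W^{1,1}(U)$. They tend to zero weakly, hence in measure. The $L^{2n}$ bound then gives $A_i\to0$ in $L^2(U,h_i)$. So $\Ric(h_i)\to0$ in $L^2(B_{h_i}(y_i,2r_0))$, and (c) follows from \eqref{eq:CZ}.
\end{proof}

\section{Limits with vanishing Weyl curvature concentration}

\subsection{The conformal structure of a limit}

Let $B(x,r)$ be $v$-non-collapsed, with $\|\Rm(h)\|_{L^{n/2}(B(x,r),h)}\leq1$. For $y\in B(x,r/2)$ and $s\leq r/2$, Lemma~\ref{lma:factor} gives
\begin{equation}\label{eq:balls}
\begin{gathered}
B_h(y,cD(y,s))\subset B(y,s)\subset B_h(y,D(y,s)),\\
c(s/r)^C\leq D(y,s)/D(x,r)\leq s/r.
\end{gathered}
\end{equation}
Also $\Vol_hB(y,s)\leq\omega_nD(y,s)^n$. So $d_g/r$ and $d_h/D(x,r)$ are uniformly bi-H\"older equivalent near $x$. Moreover, the $h$-ball about $x$ of radius $c'D(x,r)$ satisfies the first two conditions of \eqref{eq:adm}, with $c',S,\Lambda$ depending only on $n,v$. Let $\e_0(n,v)\leq1$ be the corresponding constant $\e$ in Proposition~\ref{prop:chart}.

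Now let $(M_i,g_i,x_i)\to(X,d,x_\infty)$ be a non-collapsing sequence of complete non-compact manifolds with $\Ric\geq0$. Scale $h_i=e^{2f_i}g_i$ so that $D(x_i,1)=1$. By Lemma~\ref{lma:factor}(a), $D(y_i,r)$ stays between positive constants when $y_i\to y\in X$ and $r$ is fixed. Call $y$ \emph{tame} if there are $y_i\to y$ and $r,v>0$ such that, for large $i$, the balls $B(y_i,r)$ are $v$-non-collapsed and on them
$$\|\Rm(h_i)\|_{L^{n/2}}\leq\e_0(n,v),\qquad\|W\|_{L^{n/2}}\to0.$$

\begin{lma}\label{lma:structure}
Let $Y\subset X$ be an open set of tame points. After passing to a subsequence, $Y$ carries a smooth structure, a scalar-flat locally conformally flat metric $h$, and a function $f\in W^{1,2}_{loc}$ such that
\begin{enumerate}
\item[(a)] the right side of \eqref{eq:conf} is non-negative as a distribution;
\item[(b)] $e^{-nf}\dv_h\leq\cH^n$, and every $1$-Lipschitz function $\psi$ on $X$ lies in $W^{1,2}_{loc}(Y)$ with $|d\psi|_h\leq e^{-f}$;
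\item[(c)] $\dv_{h_i}\to\dv_h$ and $e^{-f_i}\dv_{h_i}\to e^{-f}\dv_h$ weakly on $Y$;
\item[(d)] if $f$ is smooth, then $(Y,d)$ is locally isometric to $(Y,e^{-2f}h)$;
\item[(e)] if $h$ is flat, then $\|\Rm(h_i)\|_{L^{n/2}}\to0$ near every compact subset of $Y$.
\end{enumerate}
\end{lma}

\begin{proof}
By \eqref{eq:balls} and the Arzel\`a-Ascoli theorem, the charts of Proposition~\ref{prop:chart} converge to topological charts of $Y$. Countably many of them cover $Y$, and we take a diagonal subsequence.

We shall use the following observation. Suppose that $\psi_i\to\psi$ uniformly in a chart and $|d\psi_i|_{h_i}\leq G_i$, where $G_i$ is bounded in $L^4(h_i)$ and tends to $G$ in measure. Then $\psi\in W^{1,2}$ and $|d\psi|_h\leq G$. Indeed, let $K_i$ be the pointwise bi-Lipschitz constant between $h_i$ and $h$. Then $|d\psi_i|_h\leq K_iG_i$, and $K_iG_i\to G$ in $L^2$ by Proposition~\ref{prop:chart}(b).

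Apply this with $G=1$ to functions which are $1$-Lipschitz for the limit metric of a second chart. It shows that the transition maps and their inverses are locally $1$-Lipschitz. By the Myers-Steenrod theorem they are smooth isometries. This defines $(Y,h)$.

We have $|df_i|^2_{h_i}\dv_{h_i}=c(n)|du_i|^2_{g_i}\dv_{g_i}$. This has locally bounded mass, because $u_i$ is subharmonic and locally bounded. The same is true of $f_i^2\dv_{h_i}=f_i^2e^{nf_i}\dv_{g_i}$. So a subsequence of $f_i$ converges almost everywhere in each chart to some $f\in W^{1,2}$, and the weighted gradients $(\det h_i)^{1/4}h_i^{-1/2}df_i$ converge weakly in $L^2$. Since $e^{-nf_i}\dv_{h_i}=\dv_{g_i}$, the functions $e^{-f_i}$ are bounded in $L^n(h_i)$. This gives (c), which also shows that $f$ does not depend on the chart. Fatou's lemma and volume convergence give the first part of (b). For the second part, approximate $\psi$ by $1$-Lipschitz functions on $M_i$ and use the observation with $G_i=e^{-f_i}$.

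Let $P\geq0$ be a smooth contravariant symmetric $2$-tensor supported in a chart. By \eqref{eq:conf}, with the operators of $h_i$,
\begin{multline*}
\int\Big(\langle\Ric(h_i),P\rangle-(n-2)\,df_i(\operatorname{div}P)-\langle df_i,d\operatorname{tr}P\rangle\Big)\dv_{h_i}\\
\geq(n-2)\int\Big(|df_i|^2\operatorname{tr}P-P(df_i,df_i)\Big)\dv_{h_i}.
\end{multline*}
The left side converges by Proposition~\ref{prop:chart}(b). The integrand on the right is a non-negative quadratic form in $df_i$ with convergent coefficients, so the right side is lower semicontinuous. This proves (a).

For (d), put $k=e^{-2f}h$. By (b), $d\leq d_k$ and $\dv_k\leq\cH^n$. Fix $\eta>0$, and suppose that $d(y,y')=r$ and $d_k(y,y')>(1+2\eta)r$. Then $B_k(y,(1+\eta)r)$ and $B_k(y',\eta r)$ are disjoint and lie in the $d$-ball of radius $(1+\eta)r$ about $y$. For small $r$, locally uniformly in $y$, this contradicts Bishop's inequality. So $d$ and $d_k$ give the same lengths to curves in $Y$. Finally, (e) follows from Proposition~\ref{prop:chart}(c).
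\end{proof}

\begin{lma}\label{lma:develop}
Suppose every point of $X$ is tame. Then the universal cover $(\tilde X,h)$ is either isometric to $\R^n$ or conformal to $\R\times\Sph^{n-1}$. The first case occurs if $X$ has Euclidean volume growth.
\end{lma}

\begin{proof}
With the lifted distance and $\cH^n$, the space $\tilde X$ is $\mathrm{RCD}(0,n)$ \cite{MW}. So its balls have volume at most $\omega_nr^n$. By the splitting theorem \cite{Gigli} it has at most two ends, and only one if the volume growth is Euclidean. Let $\psi_L$ be the logarithmic cutoff of the distance between the radii $1$ and $L$. By Lemma~\ref{lma:structure}(b), $\int|d\psi_L|_h^n\,\dv_h\leq C(\log L)^{1-n}\to0$. Thus $(\tilde X,h)$ is $n$-parabolic.

The Zorich-Gromov theorem \cite{Zorich,HP} states that a quasiconformal immersion of an $n$-parabolic $n$-manifold into a simply connected $n$-manifold, $n\geq3$, is injective and omits a set of Hausdorff dimension zero. Apply it to the developing map $\tilde X\to\Sph^n$. The omitted set is compact and totally disconnected, so its points are the ends of $\tilde X$. Hence $\tilde X$ is conformal to $\R^n$ or to $\R^n\setminus\{0\}$. In the first case $h=w^{4/(n-2)}|dx|^2$ with $w$ positive and harmonic, so $w$ is constant.
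\end{proof}

\subsection{Non-concentration of curvature}

\begin{prop}\label{prop:reg}
For $v,\eta>0$ there is $\delta(n,v,\eta)>0$ with the following property. Let $(M^n,g)$ be complete and non-compact with $\Ric\geq0$. If $B(x,r)$ is $v$-non-collapsed and $\|W\|_{L^{n/2}(B(x,r))}\leq\delta$, then $\|\Rm(h)\|_{L^{n/2}(B(x,\delta r),h)}\leq\eta$.
\end{prop}

\begin{proof}
We may assume $r=1$ and $\eta\leq\e_0(n,2^{-n}v)$. Take counterexamples with $\delta_i\to0$. Let $s_i(y)$ be the largest $s$ with $\|\Rm(h_i)\|_{L^{n/2}(B(y,s))}\leq\eta$, so that $s_i(x_i)\leq\delta_i$. Let $y_i$ minimize $s_i(y)/(1-d(x_i,y))$ on $B(x_i,1)$, and rescale so that $s_i(y_i)=1$. There are $L_i\to\infty$ such that on $B(y_i,L_i)$ we have $s_i\geq\frac12$ and $\|W\|_{L^{n/2}}\to0$, and all balls of radius at most $L_i$ centred there are $2^{-n}v$-non-collapsed. A limit based at $y_i$ therefore has Euclidean volume growth and consists of tame points. By Lemma~\ref{lma:develop}, $h$ is flat. Now Lemma~\ref{lma:structure}(e) contradicts $\|\Rm(h_i)\|_{L^{n/2}(B(y_i,1))}=\eta$.
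\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffeo}]
Letting $r\to\infty$ in Proposition~\ref{prop:reg}, we can make $\|\Rm(h)\|_{L^{n/2}(M)}$ as small as we like. By Lemma~\ref{lma:factor} and \eqref{eq:balls}, $h$ is complete and satisfies \eqref{eq:adm} globally, with $S,\Lambda$ depending only on $n,v$. The last part of Theorem~\ref{thm:LL} applies.
\end{proof}

\subsection{Classification of limits}

We prove Theorem~\ref{thm:limit} in the following more precise form.

\begin{prop}\label{prop:class}
In Theorem~\ref{thm:limit}, every point of the limit $X$ is tame, and one of the following holds:
\begin{enumerate}
\item[(A)] $(X,h)$ is isometric to $\R^n$;
\item[(B)] $f$ is constant, and $(X,d)=(X,e^{-2f}h)$ is flat and not simply connected;
\item[(C)] the universal cover of $(X,d)$ is a round cylinder.
\end{enumerate}
\end{prop}

\begin{proof}
Tameness follows from Proposition~\ref{prop:reg}. We consider the two cases of Lemma~\ref{lma:develop}. The tensor $df\otimes df-|df|^2h$ is concave in $df$. So the inequality in Lemma~\ref{lma:structure}(a) is preserved when $f$ is averaged over isometries of $h$.

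Suppose that $(\tilde X,h)=\R^n$ and $X\neq\tilde X$. A non-trivial deck transformation has no fixed point, so it has the form $(z,y)\mapsto(z+a,Oy)$ on $\R\times\R^{n-1}$ with $a\neq0$ and $O\in O(n-1)$. Average $f$ over $O(n-1)$ and then over a period in $z$. This gives a function $\bar f$ of $r=|y|$. Let $F(r)$ be a radial mollification of $\bar f$. The $rr$ and $zz$ components of \eqref{eq:conf} give
$$(n-1)F''+\frac{n-2}rF'\geq0,\qquad\Delta F\geq(n-2)(F')^2.$$
By the first inequality, $r^{(n-2)/(n-1)}F'$ is non-decreasing, and it vanishes at $0$. So either $F$ is constant or $F\geq cr^{1/(n-1)}$ for large $r$. By the second, $e^{-(n-2)F}$ is positive and superharmonic on $\R^{n-1}$, so it is at least $cr^{3-n}$ for large $r$. Hence $F$ is constant, and so is $\bar f$. The trace of \eqref{eq:conf} reads $2\Delta f\geq(n-2)|df|^2$. Averaging it gives $df=0$. By Lemma~\ref{lma:structure}(d), (B) holds.

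In the other case write $e^{-2f}h=e^{-2\varphi}(dt^2+g_{\Sph^{n-1}})$ on $\tilde X$. Since $f-\varphi$ is smooth, Lemma~\ref{lma:structure}(a),(b) hold for $\varphi$ on the cylinder. Let $F(t)$ be the spherical mean of $\varphi$. The $tt$ component of \eqref{eq:conf} gives
\begin{equation}\label{eq:convex}
(n-1)F''\geq(n-2)\fint_{\Sph^{n-1}}|d_{\Sph^{n-1}}\varphi|^2.
\end{equation}
So $F$ is convex. If it is not constant, we may assume that $F\geq ct$ for large $t$. By the trace of \eqref{eq:conf}, the truncations from above of $w=e^{-(n-2)\varphi/2}$ are supersolutions of the conformal Laplacian of the cylinder. The weak Harnack inequality and H\"older's inequality give, for large $t$,
$$\int_{[t,t+1]\times\Sph^{n-1}}e^{-\varphi}\leq C\Big(\operatorname*{ess\,inf}_{[t,t+1]\times\Sph^{n-1}}w\Big)^{\frac2{n-2}}\leq Ce^{-ct}.$$
The distance $\psi$ from a point of $\tilde X$ satisfies $|\p_t\psi|\leq e^{-\varphi}$. So its spherical means stay bounded as $t\to+\infty$, which is impossible because $\psi$ is proper. Thus $F$ is constant, and by \eqref{eq:convex} so is $\varphi$. Lemma~\ref{lma:structure}(d) gives (C).
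\end{proof}

\subsection{Structure at infinity}

For $\Rm\in L^{n/2}$, the next statement goes back to Cheeger \cite{Cheeger}; see also Jiang-Wei \cite{JW}.

\begin{prop}\label{prop:end}
Suppose that $(M,g)$ satisfies (i)--(iii) of Theorem~\ref{thm:gap} and $W\in L^{n/2}$. Then it has a unique tangent cone at infinity $\R^n/\Gamma$, where $\Gamma\subset O(n)$ acts freely on $\Sph^{n-1}$ and $|\Gamma|=1/v$. There is a homeomorphism $\Psi$ between complements of compact sets in $\R^n/\Gamma$ and in $M$ which, for each $L$, changes distances on $\{r\leq|x|\leq Lr\}$ by $o(r)$.
\end{prop}

\begin{proof}
Take radii realizing (iii), and divide them by a sequence tending slowly to infinity. This gives blow-downs $g_i$ with $\int_{B(x_0,L)}\cR(g_i)\to0$ for every $L$. They subconverge to a metric cone $X$ with vertex $o$. By Proposition~\ref{prop:reg}, all points of $Y=X\setminus\{o\}$ are tame.

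Let $\bar u_i$ be the harmonic replacement of $u_i$ on a smooth domain between $B(x_0,L)$ and $B(x_0,2L)$. Both functions are bounded by $C(L)$, so
$$\int|\nabla(\bar u_i-u_i)|^2=\int(\bar u_i-u_i)\Delta u_i\to0.$$
In particular $\bar u_i-u_i\to0$ in $L^2$. Since $u_i\leq1$ on $B(x_0,1)$, the Cheng-Yau estimate gives $|\nabla\bar u_i|\leq C(n)/L$ on $B(x_0,L/2)$ for large $i$. As $L$ is arbitrary, $\nabla u_i\to0$ in $L^2_{loc}$. Hence $df=0$. By Lemma~\ref{lma:structure}(d), $Y$ is a smooth, scalar-flat, locally conformally flat cone. Its cross-section therefore has constant curvature $1$, and $X=\R^n/\Gamma$.

The cross-sections of all tangent cones at infinity form a connected family. They are non-collapsed $\mathrm{RCD}(n-2,n-1)$ spaces \cite{Ketterer} of equal volume. A member close to a spherical space form in the family is homeomorphic to it \cite{KM}. Its universal cover then has the volume of $\Sph^{n-1}$, and so is round \cite{DG}. There are only finitely many spherical space forms of a given volume, so the family is a single point. Finally, $\Psi$ is given by the Reifenberg construction of \cite[Appendix 1]{CC1}, applied on successive annuli as in \cite[Section 3.1]{JW}.
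\end{proof}

\section{The Euler characteristic and the gap Theorem}

We need two more results. The first is \cite[Theorem 1]{FIKLN}. A metric space is called $\epsilon$-intrinsic if any two points are joined by a chain with steps shorter than $\epsilon$, along which the triangle inequality for every ordered triple is an equality up to an error less than $\epsilon$.

\begin{thm}[Fefferman-Ivanov-Kurylev-Lassas-Narayanan]\label{thm:F}
Let $\epsilon<c(n)r$. Let $Z$ be an $\epsilon$-intrinsic space of diameter greater than $r$, in which every $r$-ball is $\epsilon$-close to the $r$-ball of $\R^n$ in the pointed Gromov-Hausdorff sense. Then $Z$ is $(1+C\epsilon/r,C\epsilon)$-quasi-isometric to a complete Riemannian $n$-manifold with $|\sec|\leq C\epsilon r^{-3}$ and $\inj\geq r/2$, where $C=C(n)$.
\end{thm}

\begin{thm}[Cheeger-Gromov \cite{CG1,CG2}]\label{thm:CG}
A closed $n$-manifold with $|\sec|\leq1$ and injectivity radius less than $c(n)$ at every point carries an $F$-structure of positive rank. In particular its Euler characteristic is zero.
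\end{thm}

\begin{prop}\label{prop:euler}
There is $\delta(n)>0$ such that every non-flat $(M^n,g)$ with (i)--(iii) of Theorem~\ref{thm:gap} and $\int_M|W|^{n/2}<\delta(n)$ has $\chi(M)=0$.
\end{prop}

\begin{proof}
Suppose $M_i$ are counterexamples with $\int|W|^{n/2}\to0$. Their groups $\Gamma_i$ are non-trivial by the rigidity of volume comparison, so $M_i$ is not simply connected at infinity. By Theorem~\ref{thm:diffeo}, $|\Gamma_i|\to\infty$. In particular $n$ is even.

Fix a small $v_0=v_0(n)$, to be determined. For large $i$, define $\rho$ on $M_i$ by
$$\Vol\,B(x,\rho(x))=v_0\omega_n\rho(x)^n.$$
The volume ratio decreases strictly once it is less than $1$, so $\rho$ is well defined and continuous. The pointed spaces $(M_i,\rho(x)^{-2}g_i,x)$, $x\in M_i$, thus form a connected set. Along a subsequence, these sets converge in the Hausdorff sense to a compact connected set $\cK$ of pointed spaces. Proposition~\ref{prop:class} applies to every member of $\cK$.

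\emph{Step 1: every member of $\cK$ is flat.} The set $\cK_B$ of members of type (B) is closed. It is also non-empty. Indeed, at unit distance from the vertex of $\R^n/\Gamma_i$ we have $\rho^n\leq2^n/(v_0|\Gamma_i|)\to0$. So base points far out in $M_i$ give a flat limit.

We claim that $\cK_B$ is disjoint from the closure $\cK_A$ of the members of type (A). For a pointed manifold, with $d$ the distance from the base point, consider
$$I=\frac{\big(\int(1-d)_+^{\frac n{n-1}}\,\dv_h\big)^{\frac{n-1}n}}{\int(2-d)_+\,e^{-f}\,\dv_h}.$$
This quotient is unchanged when $h$ is scaled, and it passes to limits by Lemma~\ref{lma:structure}(c). In case (A), Lemma~\ref{lma:structure}(b) and the Euclidean $L^1$ Sobolev inequality give $I\leq C(n)$. In case (B), $f$ is constant and $I\geq c(n)v_0^{-1/n}$. If spaces of type (A) converged to one of type (B), a diagonal sequence would satisfy both bounds in the limit. This is impossible for small $v_0$, and the claim follows.

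A member of type (C) is the quotient of a cylinder, of some radius $a$, by a finite group. Let $k$ be the order of the subgroup preserving the two ends, and let $\cK_k$ be the set of members with a given $k$. The volume of the unit ball gives $v_0\leq2na^{n-1}/k$. So every limit of members with $k\to\infty$ is flat, and $\cK_A$ meets only finitely many $\cK_k$. For fixed $k$ there are finitely many quotients up to scaling, and their injectivity radii are at least $c(n,k)a$. Since $v_0<1$, this bounds $a$ from above. Hence $\cK_k$ is closed.

Merge $\cK_A$ with those $\cK_k$ that it meets. We have then written $\cK$ as a countable disjoint union of closed sets, one of which is $\cK_B\neq\emptyset$. By Sierpi\'nski's theorem, a compact connected metric space has no non-trivial partition of this kind. Thus $\cK=\cK_B$.

\emph{Step 2: a scale function which is smooth in the limit.} Let $H$ be the heat kernel and put $\kappa(x,t)=(4\pi t)^{n/2}H(x,x,t)$. By the Li-Yau estimate, $\kappa$ is comparable to $t^{n/2}/\Vol\,B(x,\sqrt t)$. Fix a smooth non-decreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Define
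$$\sigma(x)^{-2}=\int_0^\infty\zeta\big(v_0\kappa(x,t)\big)\,t^{-2}\,dt.$$
The function $\sigma$ scales like a length.

On a flat manifold $\R^n/G$ with $G\neq1$, we have $\kappa=\sum_{\gamma\in G}e^{-|x-\gamma x|^2/4t}$. Therefore
$$t^{j/2}|\nabla^j\kappa(x,t)|\leq C(n,j)\kappa(x,2t)\leq C(n,j)\kappa(x,t).$$
Also $\kappa(x,s^2)$ is comparable to the number $m(s)$ of orbit points within distance $s$ of $x$. If $m(s)>1$, then some $\gamma\neq1$ moves $x$ by at most $s$. It has infinite order, so the points $\gamma^jx$ go to infinity in steps of length at most $s$. Hence $m(Ls)\geq cL\,m(s)$ for $L\geq1$. Consequently, for small $v_0$, the times $t_1<t_2$ at which $v_0\kappa$ equals $1$ and $2$ satisfy $t_2\leq C(n)t_1$. Since $t_1\leq\sigma^2\leq t_2$, differentiation gives $|\nabla\sigma|+\sigma|\nabla^2\sigma|\leq C(n)$. So the metric $\sigma^{-2}|dx|^2$ is complete, and at every point
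\begin{equation}\label{eq:model}
|\sec|\leq C(n),\quad c(n)v_0\leq\Vol(\text{unit ball})\leq C(n)v_0,\quad\inj\geq c(n,v_0).
\end{equation}
We call these manifolds the models.

Put $\hat g_i=\sigma^{-2}g_i$ on $M_i$. Heat kernels converge under non-collapsed convergence \cite{Ding}, and near a smooth point of the limit the integrand defining $\sigma$ vanishes for small $t$. So $\sigma$ converges locally uniformly near such points. By Step 1, all unit balls of $(M_i,\hat g_i)$ are $o(1)$-close to unit balls in models as $i\to\infty$. For fixed $i$, the function $\sigma$ of the cone $\R^n/\Gamma_i$ is homogeneous of degree one. Thus, through $\Psi$ and with $t=\log|x|$, the end of $(M_i,\hat g_i)$ is asymptotic to
\begin{equation}\label{eq:cyl}
\big(\R\times\Sph^{n-1}/\Gamma_i,\ s_i^{-2}(dt^2+g_{\Sph^{n-1}})\big),
\end{equation}
where the function $s_i$ does not depend on $t$.

\emph{Step 3: doubling.} Cut $M_i$ along $\Sigma_i=\Psi(\{t=T_i\})$, and let $Z_i$ be the double of the compact part. It is a closed topological manifold with $\chi(Z_i)=2\chi(M_i)$. On each half use the distance $\hat d$ of $\hat g_i$. Between the halves use $\min_{z\in\Sigma_i}(\hat d(x,z)+\hat d(z,y))$. The reflections in $t$ are isometries of \eqref{eq:cyl}. So for large $T_i$, the doubled map $\Psi$ identifies a long neighbourhood of $\Sigma_i$ with a piece of \eqref{eq:cyl}, with arbitrarily small additive distortion. We may therefore choose $T_i$ so that $Z_i$ is $o(1)$-intrinsic and its unit balls are $o(1)$-close to those of models.

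Fix $r$ small in terms of $n$ and $v_0$. By \eqref{eq:model}, Theorem~\ref{thm:F} applies to $Z_i$ with $\epsilon=C(n)r^3$ when $i$ is large. It gives a closed manifold $N$ with $|\sec|\leq C(n)$ and $\inj\geq r/2$, which is $(1+Cr^2,Cr^3)$-quasi-isometric to $Z_i$.

The spaces $N$ and $Z_i$ are homotopy equivalent. Indeed, for large $i$ and $r^3\leq s\leq r$, each $s$-ball of $Z_i$ contracts in the concentric $3s$-ball. Away from $\Sigma_i$ this follows from the Reifenberg theorem \cite{CC1} for $g_i$. Near $\Sigma_i$ it follows through $\Psi$, since the corresponding small balls of the flat cone are Euclidean. Now the argument of Petersen \cite{Petersen} applies. One extends the quasi-isometries over the skeleta of fine $n$-dimensional nerves, and joins both compositions to the identity in the same way. Only balls of radius between $r^3$ and $C(n)r^3$ are needed.

Suppose that the injectivity radius of $N$ is at least $a$ at some point, where $r\leq a\leq c(n)$. The $a$-ball there contains $c(n)(a/r)^n$ points which are $r$-separated. They give as many $r/2$-separated points in a unit ball of a model. So $a^n\leq C(n)v_0$ by \eqref{eq:model}. The curvature bound of $N$ does not depend on $v_0$. Hence Theorem~\ref{thm:CG} applies after scaling, provided $v_0(n)$ is small. We get $2\chi(M_i)=\chi(N)=0$, a contradiction.
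\end{proof}

It remains to show that the Euler characteristic cannot vanish.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\Gamma$ be given by Proposition~\ref{prop:end}. If $\Gamma$ is trivial, then $v=1$ and $M=\R^n$ by volume comparison. Suppose it is not trivial. Then $M$ is non-flat, and it is the interior of a compact manifold with boundary $\Sph^{n-1}/\Gamma$.

If $n$ is odd, this boundary is $\mathbb{RP}^{n-1}$, which has odd Euler characteristic and does not bound. So $n$ is even, and $\chi(M)=0$ by Proposition~\ref{prop:euler}.

The end of $M$ is orientable. If $M$ were not orientable, its orientation cover would have two ends and Euclidean volume growth, contrary to the splitting theorem. Hence the one-point compactification $\hat M$ is a closed oriented rational homology manifold, and it satisfies Poincar\'e duality over $\mathbb Q$. We have $\chi(\hat M)=\chi(M)+1=1$.

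If $n\equiv2\pmod4$, the intersection form of $\hat M$ is skew-symmetric and non-degenerate. So $\chi(\hat M)$ is even, a contradiction.

If $n=4$, then $b_1(\hat M)=b_3(\hat M)=0$ because $\pi_1(M)$ is finite \cite{Anderson1}. So $\chi(\hat M)\geq2$, a contradiction.

In the remaining dimensions we show that $b_p(\hat M)=0$ for $1\leq p\leq n/2$. In this range $H^p(\hat M)\cong H_c^p(M)\cong H^p(M)$ with real coefficients. So a non-zero class gives a non-zero $L^2$ harmonic $p$-form $\omega$ on $M$ \cite{Anderson2}. Let $\lambda_j\geq0$ be the eigenvalues of $\Ric$. The part of the Weitzenb\"ock curvature which does not involve $W$ is diagonal in a corresponding basis $e^J$, $|J|=p$, with eigenvalues
$$\frac1{n-2}\Big((n-2p)\sum_{j\in J}\lambda_j+\frac{p(p-1)}{n-1}\cR\Big)\geq0.$$
Thus $\Delta|\omega|\geq-C(n)|W||\omega|$. The Sobolev constant of $M$ is at most $C(n)v^{-2/n}$. So for every cutoff $\phi$, (iv) gives
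\begin{align*}
\int|\nabla(\phi|\omega|)|^2&\leq C(n)\int|W|\phi^2|\omega|^2+\int|\nabla\phi|^2|\omega|^2\\
&\leq C(n)\delta^{\frac2n}\int|\nabla(\phi|\omega|)|^2+\int|\nabla\phi|^2|\omega|^2.
\end{align*}
Let $\phi\to1$ with $|\nabla\phi|\to0$. For small $\delta(n)$ we find that $|\omega|$ is constant, hence zero. Therefore $\chi(\hat M)=2$, and this last contradiction proves the theorem.
\end{proof}

\end{document}
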